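\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[defi]{Remark}
\newtheorem{exam}[defi]{Example}
\newtheoremstyle{main}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 \thmnote{#3}}
\theoremstyle{main}
\newtheorem*{mainthm}{Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cost}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\rr}{\overline{\rk}}
\DeclareMathOperator{\thi}{th}
\DeclareMathOperator{\mass}{mass}
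\DeclareMathOperator{\val}{val}
\let\leq\leqslant
\let\geq\geqslant
\let\phi\varphi

\begin{document}

\title{The splitting polytope of one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every one-relator group, with any number of generators and with or without torsion, the least complexity of a graph-of-groups splitting dual to a character is the thickness of a polytope. The minimum is attained with free edge groups, and the polytope can be computed from the relator. This generalises theorems of Friedl--Tillmann and Henneke--Kielak, settles the torsion case of a conjecture of Friedl--Tillmann, and answers a question of Linton--Nyberg-Brodda.
\end{abstract}

\maketitle

\section{Introduction}

Every integral first cohomology class of a compact oriented $3$-manifold $M$ is dual to an embedded surface. Thurston defined the complexity of a surface with components $S_i$ to be $\sum\max\{0,-\chi(S_i)\}$, and found that the least complexities of all classes are governed by a finite amount of data:

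\begin{theo*}[\cite{Thu86}]
There is a polytope $P\subset H_1(M;\RR)$ such that the least complexity of a surface dual to $\phi\in H^1(M;\ZZ)$ is the thickness $\thi_\phi(P)=\max_P\phi-\min_P\phi$.
\end{theo*}

For a group $G$, the role of a connected surface is played by an HNN extension. The \emph{splitting complexity} $c(G,\phi)$ of an epimorphism $\phi\colon G\to\ZZ$ is the least rank of a group over which $G$ is an HNN extension with induced character $\phi$. Allowing only free groups gives the \emph{free splitting complexity} $c_f(G,\phi)$. Friedl--Tillmann~\cite{FT20} attached a polytope $\mathcal P_\pi$ to every nice two-generator one-relator presentation $\pi$, and conjectured that
\begin{equation}\label{eq:FT}
c(G,\phi)=c_f(G,\phi)=\thi_\phi(\mathcal P_\pi)+1 .
\end{equation}
After partial results in \cite{FT20,FLT19}, Henneke--Kielak~\cite{HK20} proved this for all torsion-free $G$. Linton--Nyberg-Brodda~\cite[Section~2.3.4]{LN25} ask whether it has an analogue for all one-relator groups.

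Polytopes are now also known to govern the splittings of one-ended coherent right-angled Artin groups (Kudlinska~\cite{Kud24}), of torsion-free virtually (finitely generated free)-by-cyclic groups (Jaikin-Zapirain--Kudlinska--S\'anchez-Peralta~\cite{JKS26}), and of graphs of free abelian groups (Olmez~\cite{Olm26}). In all of these results the first $L^2$-Betti number of $G$ vanishes, and the complexity is identified with a Betti number of $\ker\phi$. Now consider
\[
G=\langle x_1,\dots,x_n\mid w^m\rangle ,
\]
where $w$ is not a proper power and $n\geq2$. Then $b_1^{(2)}(G)=n-1-1/m$ by \cite{DL07}, and this is zero only in the case treated by Henneke--Kielak.

\smallskip
We deal with all $n$ and $m$. Just as Thurston's surfaces may be disconnected, we follow Kudlinska in allowing splittings with several edges. An edge group $B$ contributes its reduced rank $\rr(B)=\max\{0,\rk(B)-1\}$, and $\|\phi\|_G$ denotes the least total contribution of a splitting dual to $\phi$ (see Definition~\ref{def:norm}).

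\begin{mainthm}[\ref{thm:main}]
Let $G=\langle x_1,\dots,x_n\mid w^m\rangle$, where $w\neq1$ is not a proper power and $m\geq1$. There is a unique polytope $P(G)=-P(G)$ in $H_1(G;\RR)$ such that
\[\|\phi\|_G=\thi_\phi(P(G))\]
for all $\phi\in H^1(G;\ZZ)$. The value $\|\phi\|_G$ is attained by a splitting with free edge groups. The polytope $2P(G)$ is integral, does not depend on $m$, and can be computed from $w$ by linear programming.
\end{mainthm}

By its definition $P(G)$ is an invariant of the group. For splittings with a single edge we obtain the following.

\begin{mainthm}[\ref{thm:hnn}]
Let $G$ be a finitely generated one-relator group which does not have $\ZZ$ as a free factor, and let $\phi\colon G\to\ZZ$ be an epimorphism. Then
\[c_f(G,\phi)\geq c(G,\phi)\geq\thi_\phi(P(G))+1 .\]
Both inequalities are equalities if $\phi$ does not factor through an epimorphism onto a non-abelian free group.
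\end{mainthm}

The hypotheses always hold for nice presentations, and we deduce \eqref{eq:FT} for groups with torsion (Corollary~\ref{cor:FT}). In that setting $P(G)$ is the symmetrisation of $\mathcal P_\pi$. The last hypothesis cannot be removed: Example~\ref{ex:sharp} is a one-ended three-generator one-relator group for which no polytope satisfies \eqref{eq:FT}. We do not decide whether $c=c_f$ also holds for the characters which this hypothesis excludes.

The proofs use no $L^2$-theory. Instead, we build a combinatorial version of Gabai's taut sutured hierarchies~\cite{Gab83}, and extract from it an analogue of Thurston's Euler class inequality~\cite{Thu86}. Several other ideas are borrowed. Our chains resemble the transversely oriented normal surfaces of Cooper--Tillmann~\cite{CT09}, and we uncross them in the manner of Edmonds--Giles~\cite{EG77}. Condition (P4) and the index $J$ below are modelled on Scharlemann's parametrising surfaces~\cite{Sch89}. The relator is simplified along infinite cyclic covers, as in Howie's towers~\cite{How81}. Our optimal splittings avoid the $2$-cell, which parallels the theorems of Scharlemann--Thompson~\cite{ST03} and Taylor~\cite{Tay14} on minimal genus Seifert surfaces disjoint from an unknotting tunnel. Turaev~\cite{Tur02} defined a different norm for $2$-complexes, which counts dual graphs without passing to their images in the group.

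\section{Sutured patterns}

Patterns are our substitute for sutured handlebodies with a curve on the boundary. In this section we define them and say what it means for one to be taut.

\subsection{Patterns}
Graphs may be infinite and disconnected. A \emph{cell} of a graph is a vertex or an unoriented edge. An oriented edge $a$ has an origin $o(a)$ and a reverse $\bar a$, and is said to be \emph{at} $o(a)$. If $Z\to\Gamma$ is an immersion, then $Z_c$ is the fibre over a cell $c$. We identify $Z_a$ with $Z_{\bar a}$ by reversing edges, and with a subset of $Z_{o(a)}$ by taking origins.

Given an immersion $L\to\Gamma$, a \emph{type} at $c$ is a non-empty proper subset of $L_c$. A type $U$ at a vertex $v$ \emph{splits} an oriented edge $a$ at $v$ if $U\cap L_a$ is a type.

\begin{defi}
A \emph{pattern} $\Pi$ consists of a locally finite graph $\Gamma$, an immersion
\[L=C\sqcup R^+\sqcup R^-\to\Gamma\]
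with $C$ a circle and $2\leq|L_c|<\infty$ for all cells $c$, and a positive integer \emph{mass} for each vertex of $L$. We put $R=R^+\sqcup R^-$, and call $c$ \emph{flat} if $L_c$ consists of one cell of $R^+$ and one of $R^-$. We require that
\begin{itemize}
\item[(P1)] all but finitely many vertices are flat;
\item[(P2)] every type at a vertex splits at least two oriented edges;
\item[(P3)] the loop $C\to\Gamma$ is not a proper power;
\item[(P4)] some edge $a$ has $C_a\neq\emptyset$ and $|R_a|\leq1$.
\end{itemize}
We write $X$ for the complex obtained from $\Gamma$ by attaching a $2$-cell $\sigma$ along $C$.
\end{defi}

Edges at a flat vertex are flat, so the non-flat cells form a finite subgraph $\Theta\subseteq\Gamma$. By (P2), every vertex of $L$ has valence at least two.

\begin{exam}\label{ex:initial}
Let $w\in F_n$, with $n\geq2$, have minimal length in its $\operatorname{Aut}(F_n)$-orbit, involve every generator, and not be a proper power. Let $\Gamma$ be the rose, let $C$ spell $w$, let $R=\emptyset$, and let all masses be $1$. The Whitehead graph of $w$ has the oriented edges of $\Gamma$ as its vertices and the vertices of $C$ as its edges. By Whitehead's lemma~\cite{Whi36} it is connected and has no cut vertex. This gives (P2) and $|L_c|\geq2$, so we obtain a pattern $\Pi_w$. Here $X$ is the presentation complex.
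\end{exam}

\subsection{Chains and tautness}
A \emph{chain} is a possibly infinite formal real combination $z=\sum z_U[U]$ of types at vertices. We set $[U]=0$ if $U$ is empty or a whole fibre. The restriction of $z$ to an oriented edge $a$ is
\[z|_a=\sum_{U\subset L_{o(a)}}z_U[U\cap L_a],\]
and $z$ is \emph{closed} if $z|_a=z|_{\bar a}$ for all $a$. A function $h$ on the vertices of $L$ is a \emph{height} of $z$ if $\sum z_U\one_U-h$ is constant on each $L_v$. For a type $U$ at $v$ we put
\[
g(U)=\tfrac12\#\{a\text{ at }v: U\text{ splits }a\}-1\geq0,\qquad
\mu(U)=\mass(U)\mass(L_v\smallsetminus U)>0 .
\]
The \emph{cost} $\cost=(g,\mu)$ extends linearly to finitely supported chains, and costs are compared lexicographically.

A closed chain $y$ with non-negative integer coefficients is \emph{realised} by an immersed graph $Y\to\Gamma$. To build it, take $y_U$ vertices of type $U$, and join them over each edge $a$ by a bijection between the terms of $y|_a$ and the equal terms of $y|_{\bar a}$. All vertices of $Y$ have valence at least two, and $g(y)=-\chi(Y)$ if $Y$ is finite. The graphs $R^\pm$ realise the closed chains
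\[
\rho^+=\sum_v\sum_{b\in R^+_v}[\{b\}],\qquad \rho^-=\sum_v\sum_{b\in R^-_v}[L_v\smallsetminus\{b\}],
\]
which have heights $\one_{R^+}$ and $\one_{R^+}+\one_C$ and agree at flat vertices. The types occurring in them are called \emph{peripheral}.

\begin{defi}
A \emph{variation} is a closed chain supported on $\Theta$, of height $t\one_C$ for some $t\in\RR$, in which every non-peripheral type has a non-negative coefficient. The pattern is \emph{taut} if $\cost(z)\geq0$ for every variation $z$.
\end{defi}

The pattern $\Pi_w$ is taut, since it has no peripheral types.

\subsection{Uncrossing}
Two types $U,U'$ at a cell \emph{cross} if each of $U$ and its complement meets each of $U'$ and its complement.

\begin{lemm}\label{lem:exchange}
Let $y$ be a closed chain with non-negative integer coefficients which involves only peripheral types at flat vertices. Suppose that $y$ involves types $U,U'$ at one vertex which cross, or which restrict to complementary types on some oriented edge. Then there is a closed chain $z$ of height $0$, supported on $\Theta$, such that $\cost(z)<0$ and all negative coefficients of $z$ belong to types occurring in $y$.
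\end{lemm}

\begin{proof}
Let $Y$ realise $y$, and let $W$ be the component of $Y\times_\Gamma Y$ containing a pair of vertices of types $U,U'$. Each cell $x$ of $W$ carries two types $U_x,U'_x$, which coincide over flat vertices. Summing over the vertices of $W$, put
\[z=\sum_x\big([U_x\cap U_x']+[U_x\cup U_x']-[U_x]-[U_x']\big).\]
The summand of $x$ restricts to zero on $a$ unless both types split $a$. If they do, then $W$ has an edge at $x$ over $a$, and the summand at its other end has the same restriction. So $z$ is closed, and it has height $0$. The value of $\mu$ on the summand of $x$ is $-2\mass(U_x\smallsetminus U'_x)\mass(U'_x\smallsetminus U_x)$, whence $\mu(z)<0$.

It remains to show that $g(z)\leq0$. Let $O_1$ be the set of cells of $W$ where $U_x\cap U'_x$ is empty, and $O_2$ the set where $U_x\cup U_x'$ is the whole fibre. These are finite open subsets of $W$, and $g(z)=\chi(O_1)+\chi(O_2)$, where $\chi$ counts vertices minus edges. We have $\chi(O_i)\leq0$ unless $O_i=W$ is a finite tree.

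By symmetry, suppose that $O_1=W$ is a finite tree. Then $U$ and $U'$ do not cross, so they are complementary on an edge, and $O_2\neq\emptyset$. If $x$ is a leaf of $W$, then by (P2) the type $U_x$ splits an edge $a$ which $U_x'$ does not split. As $U_x\cap U_x'=\emptyset$, we get $U'_x\cap L_a=\emptyset$, and so $x\notin O_2$. Thus $O_2$ contains no leaf, and $\chi(O_2)\leq-1$.
\end{proof}

\begin{coro}\label{cor:taut}
In a taut pattern the following hold.
\begin{enumerate}
\item $\cost(\rho^+-\rho^-)=0$.
\item There is $\kappa\geq0$ such that $\mu+\kappa g\geq0$ on all variations.
\item Every vertex $v$ of $\Theta$ has $|L_v|\geq3$ or $C_v\neq\emptyset$.
\end{enumerate}
\end{coro}

\begin{proof}
Both $\pm(\rho^+-\rho^-)$ are variations, which gives (1). The variations form a finitely generated cone, and each generator has $g>0$, or $g=0$ and $\mu\geq0$. This gives (2). If (3) fails, then some $L_a$ consists of two edges of $R$ of the same sign. Lemma~\ref{lem:exchange}, applied to $\rho^+$ or $\rho^-$, then produces a variation of negative cost.
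\end{proof}

\section{Taut hierarchies}

We now show that a taut pattern can be cut open along any cohomology class so that it stays taut, and that repeated cutting leads to a very simple pattern.

\subsection{Decompositions}
Let $\psi$ be an integral $1$-cochain on $\Gamma$ which is supported on $\Theta$ and satisfies $\psi(C)=0$.

\begin{defi}
A \emph{decomposition} $T$ of $\Pi$ along $\psi$ consists of the following data.
\begin{itemize}
\item For each vertex $v$, an oriented simplicial tree $T_v$ with a \emph{marking}, that is, a map from $C_v$ to its vertices and a bijection from $R_v$ to its ends. The tree is the convex hull of the marks. Its edges eventually point towards each end in $R_v^+$ and away from each end in $R_v^-$. If $v$ is flat, then $T_v$ is a coherently oriented line.
\item For each edge, an identification $T_a=T_{\bar a}$ respecting orientations and markings, where $T_a\subseteq T_{o(a)}$ is the convex hull of $L_a$.
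\item Integer-valued functions $h_v$ on the vertices of $T_v$, increasing by $1$ along each edge, such that $h_{o(a)}-h_{o(\bar a)}=\psi(a)$ on $T_a$.
\end{itemize}
For an edge $\epsilon$ of $T_c$, the type $U_\epsilon$ is the set of marks towards which $\epsilon$ points.
\end{defi}

The pairs $(c,q)$, with $q$ a vertex of $T_c$, are the cells of a graph $\Gamma'$ immersed in $\Gamma$. The pairs $(c,\epsilon)$, with $\epsilon$ an edge of $T_c$, are the cells of another such graph $V$. The marking lifts $C$ to $\Gamma'$. Let $R'^+$ and $R'^-$ be copies of $V$, mapped to $\Gamma'$ by taking the initial and the terminal vertex of $\epsilon$, respectively. Thus the fibre $L'_{(c,q)}$ consists of the marks at $q$ and the edges of $T_c$ at $q$.

There is a surjection $p\colon L_v\to L'_{(v,q)}$ which fixes the marks at $q$ and sends any other mark to the edge leading to it. We push the masses forward along $p$, and call the result the \emph{cut-open pattern} $\Pi'$. Its associated objects are written with primes.

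Let us check the axioms. Fibres have at least two elements because $T_c$ is the hull of at least two marks, and (P1) and (P3) are clear. The map $p$ sends $L_a$ onto $L'_{(a,q)}$ if $q\in T_a$, and to a single element otherwise. Hence
\begin{equation}\label{eq:cost}
\cost(p^{-1}U)=\cost(U)
\end{equation}
for every type $U$ at $(v,q)$, which gives (P2). If $a$ is as in (P4), then $T_a$ has at most one end, so it has a vertex $q$ of valence at most one. This vertex is marked, and $(a,q)$ satisfies (P4).

Gluing the ends of $V\times[0,1]$ to $X'$ along $R'^\pm$ gives a graph of spaces. It is homotopy equivalent to $X$, since the $T_c$ are trees.

\subsection{Existence of taut decompositions}

\begin{lemm}\label{lem:exists}
A taut pattern admits a decomposition along $\psi$.
\end{lemm}

\begin{proof}
Consider families of equivalence relations $\sim_{v,j}$ on the sets $R^+_v$, with $j$ ranging over $\ZZ$ or over $\ZZ/N$. Call a family \emph{coherent} if $\sim_{o(a),j}$ and $\sim_{o(\bar a),j-\psi(a)}$ always agree on $R^+_a$. Intersections of coherent families are coherent. Let $M=\max|\psi|$.

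First take the smallest coherent family over $\ZZ/N$ which identifies all of $R_v^+$ whenever $-M\leq j\leq0$. The chain
\[z=\sum_{v,j}\Big(\sum_{U\in R_v^+/\sim_{v,j}}[U]-\sum_{b\in R_v^+}[\{b\}]\Big)\]
is a variation. The equivalence classes are the vertices of a graph $Q$, obtained from an $N$-fold cover of $R^+$ by at most $k$ identifications of two vertices followed by finitely many Stallings folds, where $k$ is independent of $N$.

The number $g(z)$ is the resulting change in edges minus vertices, once the cells of $Q$ whose class is a whole fibre are discarded. An identification contributes $1$ and a fold at most $0$. The discarded cells form a finite open set. Discarding them therefore contributes at most the number of components of $Q$ that disappear, and each of these contains an identified vertex. Hence $g(z)\leq2k$.

Every non-discrete relation contributes at most $-1$ to $\mu(z)$, so by Corollary~\ref{cor:taut}(2) there are at most $2k\kappa$ of them. For large $N$ there is thus $j_0>0$ such that all relations with $j_0\leq j\leq j_0+M$ are discrete. Using the range $-M\leq j\leq j_0+M$, we obtain a coherent family over $\ZZ$ which identifies everything for $j\leq0$ and nothing for $j\geq j_0$.

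Now take the smallest coherent family over $\ZZ$ which identifies everything for $j\leq0$. It is discrete for $j\geq j_0$, and comparison with its shift shows that $\sim_{v,j+1}$ refines $\sim_{v,j}$.

As $\psi(C)=0$, there is an integer function $\eta$ on the vertices of $C$ which drops by $\psi(a)$ along each edge over $a$. Fix an integer $H>M+\max|\eta|$. For each $v$, take a path with vertices at heights $-H,\dots,H$, and mark $l\in C_v$ at height $\eta(l)$. Continue upwards with the classes of $\sim_{v,j}$ as the vertices at height $H+j$, joined according to inclusion. Continue downwards by the symmetric construction for $R^-$. Orient all edges upwards and let $T_v$ be the hull of the marks. Coherence provides the identifications $T_a=T_{\bar a}$.
\end{proof}

\begin{prop}\label{prop:decompose}
A taut pattern admits a decomposition along $\psi$ whose cut-open pattern is taut.
\end{prop}

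\begin{proof}
For a decomposition $T$, let $T[N]$ be the sum of the $[U_\epsilon]$ over all $v\in\Theta$ and all edges $\epsilon$ of $T_v$ between heights $-N$ and $N$. Fix a decomposition $T^0$. The chain $z(T)=T[N]-T^0[N]$ is independent of $N$ for large $N$. It is closed, because the edges of $T_a$ and $T^0_a$ at any sufficiently high or low level have the same types. The heights of the marks of $C$ in $T$ and in $T^0$ differ by a constant $t$, so $z(T)$ has height $t\one_C$. Its non-peripheral coefficients are bounded below independently of $T$.

Hence all $z(T)$ are integer points of one polyhedron whose recession cone is the cone of variations. Both $g$ and $\mu+\kappa g$ are bounded below on this polyhedron, so we may choose $T$ minimising $\cost(z(T))$. We claim that $\Pi'$ is taut.

Summing \eqref{eq:cost} over the vertices of the trees $T_v$, every edge cancels and only the ends remain. Thus $\cost(\rho'^+-\rho'^-)=\cost(\rho^+-\rho^-)=0$. Call a chain $y$ in $\Pi'$ a \emph{cut} if it is closed and non-negative, agrees with $\rho'^+$ at flat vertices, and has height $\one_{R'^+}+t\one_C$ for some $t$. Suppose that $\Pi'$ has a variation $z$ of negative cost. For small $\delta>0$, the chain $y=\frac12(\rho'^++\rho'^-)+\delta z$ is then a cut with $\cost(y-\rho'^+)<0$.

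The cuts form a rational polyhedron on which both coordinates of this cost are bounded below. We may therefore take $y$ to minimise it, with $ky$ and $kt$ integral for some integer $k\geq1$. By Lemma~\ref{lem:exchange}, no two types of $ky$ cross or restrict to complementary types on an edge. In particular, no two are complementary.

A finite multiset of pairwise non-crossing, non-complementary types is the multiset of the $U_\epsilon$ for a finite oriented tree with marked vertices which is the hull of its marks. This tree is unique up to a unique isomorphism (see \cite{Bun71,EG77}). So $ky$ determines finite trees $S_{(c,q)}$ for the cells of $\Gamma'$, and these are compatible along edges because $y$ is closed. They carry compatible integer height functions extending $k\one_{R'^+}+kt\one_C$.

Let $y_j$ be the sum of the types of the edges from height $j$ to height $j+1$, so that $ky=\sum y_j$. Unless $0\leq j<k$, the chain $y_j$ is finitely supported and has non-negative cost. Hence $\cost(y_j-\rho'^+)<0$ for some $0\leq j<k$. Collapse all edges at the other levels. The trees $S_{(c,q)}$ now have heights $0$ and $1$, with $R'^-$ at height $0$ and $R'^+$ at height $1$. At flat vertices they are single edges.

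Place $S_{(v,q)}$ between heights $h_v(q)$ and $h_v(q)+1$. For each edge $\epsilon$ of $T_v$ from $q$ to $q'$, glue the vertex marked $\epsilon$ in $S_{(v,q)}$ to the vertex marked $\epsilon$ in $S_{(v,q')}$. The resulting trees form a decomposition $T^*$ along $\psi$. By \eqref{eq:cost},
\[\cost(z(T^*))-\cost(z(T))=\cost(y_j-\rho'^+)<0,\]
contrary to the choice of $T$.
\end{proof}

\subsection{Termination}
A pattern is \emph{terminal} if $b_1(\Theta)=1$. By (P3), the circle $C$ then embeds as the only cycle of $\Theta$.

\begin{prop}\label{prop:hierarchy}
Every taut pattern can be turned into a terminal one by cutting open finitely many times, with all patterns along the way taut.
\end{prop}

\begin{proof}
If $b_1(\Theta)\geq2$, choose $\psi$ non-zero in $H^1(\Theta;\ZZ)$ with $\psi(C)=0$, and apply Proposition~\ref{prop:decompose}. Over each cell $c$ of $\Theta$ there is a non-flat cell of $\Gamma'$, since otherwise $T_c$ would be a coherently oriented line without marked vertices. If each vertex $v$ of $\Theta$ had only one non-flat vertex $(v,q_v)$ over it, then $\psi(a)=h_v(q_v)-h_{v'}(q_{v'})$ for each edge $a$ of $\Theta$ from $v$ to $v'$, and $\psi$ would be a coboundary on $\Theta$. So $\Theta'$ has more vertices than $\Theta$.

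On the other hand, $\sum_q(\val(q)-2)$ is the number of ends of $T_v$ minus $2$, so cutting open preserves $\sum_v(|L_v|-2)$. By Corollary~\ref{cor:taut}(3), this sum plus the length of $C$ bounds the number of vertices of $\Theta$. Hence the process stops.
\end{proof}

\section{The Euler class inequality}

The graph $V$ of a decomposition avoids the $2$-cell. To compare it with arbitrary splittings we need a larger class of competitors, which may contain $2$-cells and may intersect themselves.

\subsection{Walls and Euler chains}
Let $Y\to X$ be a combinatorial immersion of $2$-complexes with finite fibres. An \emph{exit} of $Y$ is a pair $(y,a)$, where $y$ is a vertex and $a$ is an oriented edge at its image which does not lift to $y$. Suppose that every exit has a sign $s(y,a)=\pm1$.

For an immersed graph $Z\to\Gamma$ we write $Y\times Z$ for the fibre product $Y^{(1)}\times_\Gamma Z$. An exit of $Y\times Z$ is a vertex $(y,b)$ together with an oriented edge of $Z$ at $b$ lying over an exit $(y,a)$, whose sign it inherits. A component is \emph{one-sided} if no two of its exits have different signs.

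\begin{defi}
The complex $Y$ with its signs is a \emph{wall} if every component of $Y\times C$ is one-sided. A \emph{reversed tree} is a component of $Y\times R^\pm$ which is a finite tree and all of whose exits have sign $\mp$. A connected wall is \emph{trivial} if it is finite and simply connected and all components of $Y\times R$ are one-sided. For a connected wall, $\nu(Y)$ is the number of reversed trees, reduced by $1$ if $Y$ is trivial.
\end{defi}

Call a connected wall \emph{flat} if all its vertices lie over flat vertices. Then $Y\times R^+$ and $Y\times R^-$ are copies of $Y$, and $\nu(Y)=0$. If $Y$ is not flat, then every component of $Y\times R$ has a vertex over $\Theta$, so $\nu(Y)$ is finite.

\begin{defi}
Put $d(c)=|R_c^+|-|R_c^-|$. An \emph{Euler chain} is a real function $\lambda$ on the oriented edges of $\Gamma$, vanishing on those at flat vertices, such that
\[\sum_{o(a)=v}\lambda(a)=d(v)\qquad\text{and}\qquad\lambda(a)+\lambda(\bar a)=d(a).\]
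The \emph{index} of a wall is the finite sum
\[J_\lambda(Y)=\sum_{y}(-1)^{\dim y}\big(\tfrac12|R_y|-1\big)-\tfrac12\sum_{(y,a)}s(y,a)\lambda(a).\]
The first sum is over the cells of $Y$ and the second over its exits. Here $R_y$ is the fibre over the image of $y$, and is empty if $y$ is a $2$-cell.
\end{defi}

An integer-valued Euler chain is \emph{good} if $J_\lambda(Y)\geq\nu(Y)$ for every connected wall $Y$. For flat walls both sides vanish.

\begin{theo}\label{thm:euler}
In a taut pattern, every component of $R$ is $\pi_1$-injective in $X$, and there is a good Euler chain.
\end{theo}

By Proposition~\ref{prop:hierarchy}, this follows from Lemmata~\ref{lem:terminal} and~\ref{lem:step} below.

\subsection{Terminal patterns}
Let $\Pi$ be taut and terminal, and let $a_0$ be as in (P4). Then $L_{a_0}$ consists of one edge of $C$ and one edge $e_0$ of $R$. Since all definitions are symmetric in the two signs, we assume that $e_0$ lies in $R^+$.

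Call the flat edges and $a_0$ \emph{thin}. Removing them cuts $\Gamma$ into finite trees, the \emph{blocks}. For a block $K$, define a graph $H_K$ as follows. Its vertices are the components of the preimage of $K$ in $L$, each of which embeds in $K$. For each thin oriented edge $a$ with origin in $K$, it has an edge joining the two elements of $L_a$. The vertices of $C$ lie in a single block. There $C$ gives a single vertex $l$ of $H_K$, whose two edges lead to the vertices $b_1,b_2$ containing the ends of $e_0$.

For a set $U$ of vertices of $H_K$, put
\[\gamma(U)=\tfrac12\#\{\text{edges of }H_K\text{ with exactly one end in }U\}-1 .\]
Let $\xi$ be the additive function on such sets with $\xi(b)=\pm\gamma(\{b\})$ for $b\subseteq R^\pm$ and $\xi(l)=0$.

\begin{lemm}\label{lem:block}
We have $\xi(H_K)=0$, and $\gamma(U)\geq\xi(U)$ for every non-empty proper set $U$. Moreover, $b_1\neq b_2$.
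\end{lemm}

\begin{proof}
A non-empty proper set $U$ induces subsets $U_c\subseteq L_c$ for the cells of $K$, and we put $[U]=\sum_v[U_v]$. The cells where $U_c$ is a type form a non-empty subforest of $K$, which is connected if $U$ or its complement is a singleton. Hence $0\leq g([U])\leq\gamma(U)$, with equality on the right in those two cases. The claims are now clear if $K$ is a flat vertex, so let $K\subseteq\Theta$.

The part of $\rho^+-\rho^-$ supported on $K$ is a variation, and so is its negative. Its $g$-value is $\xi(H_K)$, which therefore vanishes.

Suppose that some $b\subseteq R^+$ is adjacent to $U$ but not in it. If $U\cup\{b\}$ is everything, then $\gamma(U)-\xi(U)=2\gamma(\{b\})\geq0$. Otherwise, adding $b$ to $U$ does not increase $\gamma-\xi$. So we may assume that there is no such $b$. Consider
\[z=[U]-\sum_{b\in U,\ b\subseteq R^+}[\{b\}]+\sum_{b\in U,\ b\subseteq R^-}[H_K\smallsetminus\{b\}] .\]
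By our assumption, $z$ restricts to zero on flat edges. If $l\notin U$, then it restricts to zero on $a_0$ and $\bar a_0$ and has height $0$. If $l\in U$, then $b_1,b_2\in U$, so $z$ restricts to $-[\{e_0\}]$ on both and has height $\one_C$. Thus $z$ is a variation, and $0\leq g(z)\leq\gamma(U)-\xi(U)$.

Finally, if $b_1=b_2$, then $[\{b_1,l\}]-[\{b_1\}]$ is a variation. If $\{b_1,l\}$ is a proper set, it has $g\leq-1$. Otherwise it equals $-[\{b_1\}]$. In both cases its cost is negative, which is impossible.
\end{proof}

\begin{lemm}\label{lem:terminal}
Theorem~\ref{thm:euler} holds for taut terminal patterns.
\end{lemm}

\begin{proof}
The components of $\Theta\cup\sigma$ are contractible, and the preimage of $\Theta$ in $R$ is a forest because $b_1\neq b_2$. Collapse both. The maps $R^\pm\to X$ become maps of graphs which are injective on edges, and so they are $\pi_1$-injective.

Set $\lambda(a)=d(a)/2$ on thin edges. The only obstruction to extending this to an Euler chain over the tree $K$ is $\xi(H_K)$, which vanishes. Adding $\frac12$ along $C$ in one direction and $-\frac12$ in the other makes $\lambda$ integral on thin edges, and hence everywhere. This does not change $J_\lambda$, because the two exits of any arc of $Y\times C$ have the same sign. So it suffices to prove the inequality for the original $\lambda$.

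Let $Y$ be a connected wall. We may extend $Y$ through an exit $(y,a)$ of sign $s$ by a new edge and a new vertex over $v=o(\bar a)$, giving all new exits the sign $s$. This changes $J_\lambda$ by
\[\tfrac12\big(|R_v|-|R_a|\big)-\tfrac s2\big(d(v)-d(a)\big),\]
which is the number of elements of $R_v\smallsetminus R_{\bar a}$ of sign $-s$. It changes $\nu$ by the same amount. We may therefore assume that all exits are thin. Then $Y^{(1)}$ consists of copies of blocks, called \emph{nodes}, joined by thin edges. Each $2$-cell of $Y$ has its own loop over $a_0$ at some node. Let $f$ be the number of $2$-cells.

Label the components of $Y\times L$ by signs as follows. A component of $Y\times R^\pm$ is labelled $\pm$, unless it is a reversed tree, when it is labelled $\mp$. An arc of $Y\times C$ gets the sign of its exits. The boundary of a $2$-cell gets the label of the copy of $e_0$ on its loop, and the remaining circles of $Y\times C$ get any label.

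For a node $D$ over $K$, let $U_D$ be the set of vertices of $H_K$ labelled $+$. Let $\beta(D)$ be the number of exits of $Y\times R$ at $D$ whose sign differs from the label of their component. If $r$ is the number of reversed trees, then we claim that
\begin{equation}\label{eq:nodes}
J_\lambda(Y)-r=-f+\sum_D\Big(\tfrac12\val(D)+\tfrac12\beta(D)-1-\xi(U_D)\Big).
\end{equation}
To see this, first label every component of $Y\times R^\pm$ by $\pm$, and share the term of each thin edge in $J_\lambda$ equally between its ends. The node $D$ receives $\frac12\val(D)-1+\frac12\beta(D)-\frac12\sum_{b\subseteq R}\gamma(\{b\})$, and the last term is $-\xi(U_D)$ because $\xi(H_K)=0$. So the right-hand side of \eqref{eq:nodes} equals $J_\lambda(Y)$. Switching the label of a reversed tree changes it by $\frac12k-1$ for each piece of the tree within a node, where $k$ is the number of thin edges of the tree at that piece. These changes add up to $-1$, which proves \eqref{eq:nodes}.

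Call a thin edge of $Y$ \emph{idle} if the two edges of $Y\times L$ over it have the same label. Let $I$ be the finite set of nodes on which the label is constant. Every edge of $H_K$ leaving $U_D$ comes from a non-idle edge of $Y$ or from an exit counted by $\beta(D)$. By Lemma~\ref{lem:block}, the summand of a node $D\notin I$ is therefore at least half the number of ends of idle edges at $D$. At a node in $I$, all thin edges are idle and $\xi(U_D)=0$.

The loops of the $2$-cells are idle. Let $\Lambda$ be the graph formed by the nodes and the other thin edges, which is homotopy equivalent to $Y$. We obtain
\[J_\lambda(Y)-r\geq\#\{\text{edges of }\Lambda\text{ meeting }I\}-|I|+\tfrac12\sum_{D\in I}\beta(D).\]
As $\Lambda$ is connected, this is non-negative unless $\Lambda$ is a finite tree with vertex set $I$. In that case the bound is $-1+\frac12\sum\beta(D)$. For $D\in I$ the number $\beta(D)$ is even, since a flat exit contributes $0$ or $2$ and an exit over $a_0$ or $\bar a_0$ contributes $0$. So the bound is non-negative unless all $\beta(D)$ vanish, and then $Y$ is trivial.
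\end{proof}

\subsection{Reduction to terminal patterns}

\begin{lemm}\label{lem:step}
Let $\Pi'$ be obtained by cutting $\Pi$ open, and suppose that the conclusions of Theorem~\ref{thm:euler} hold for $\Pi'$, with good Euler chain $\lambda'$. Then the components of $V$ and of $R$ are $\pi_1$-injective in $X$, and $\lambda(a)=\sum_q\lambda'(a,q)$ is a good Euler chain for $\Pi$.
\end{lemm}

\begin{proof}
The complex $X$ is homotopy equivalent to a graph of spaces with $\pi_1$-injective edge maps, so the components of $V$ are $\pi_1$-injective. A reduced loop in $R$ which is null-homotopic in $X$ is killed by $\psi$. Going far out along the corresponding ends, we can therefore lift it to a reduced loop in $V$. Hence it is constant.

In each tree $T_c$ we have
\[\sum_q d'(c,q)=d(c)\qquad\text{and}\qquad\sum_q\big(\tfrac12|R'_{(c,q)}|-1\big)=\tfrac12|R_c|-1 .\]
The first identity shows that $\lambda$ is an Euler chain. Let $Y$ be a connected non-flat wall, and give $Y'=Y\times_XX'$ the inherited signs. This is a wall for $\Pi'$, and by the second identity the indices of its components add up to $J_\lambda(Y)$. It thus suffices to show that
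\begin{equation}\label{eq:nu}
\sum_{Z}\nu(Z)\geq\nu(Y),
\end{equation}
where $Z$ runs over the components of $Y'$.

Up to homotopy, $Y$ is a graph of spaces over a connected graph $\cG$. The vertices of $\cG$ are the components $Z$, and its edges are the components of $Y\times V$. The components of $Z\times R'$ correspond to the ends of edges at $Z$. An edge which is a one-sided finite tree is a reversed tree at exactly one of its ends, namely the lower end if its sign is $-$ and the upper end otherwise. We direct it towards that end, and leave the other edges undirected. Every edge at a trivial vertex is directed: it is finite and one-sided, and it is a tree because $R'$ is $\pi_1$-injective.

The non-flat vertices of $\cG$ form a non-empty finite set and have finite valence. A flat vertex has one edge going up and one going down, and both are copies of it with the same exits. So $\cG$ consists of a finite connected subgraph $\cG_0$ with finitely many rays of flat vertices attached. The edges of a ray are all undirected, all directed inwards, or all directed outwards.

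If a component of $Y\times R$ is a finite tree, then going out along the corresponding ends gives a ray of copies of it, with the same exits. Distinct components give distinct rays, and the rays of reversed trees are directed inwards. Since $\nu$ vanishes on flat walls, the left-hand side of \eqref{eq:nu} is at least
\[\#\{\text{reversed trees of }Y\}+\#\{\text{directed edges of }\cG_0\}-\#\{\text{trivial vertices of }\cG_0\}.\]
The last two terms have non-negative sum unless $\cG_0$ is a tree with only trivial vertices, when their sum is $-1$. It remains to show that $Y$ is trivial in this case.

All vertices of the tree $\cG$ are then trivial and all its edges are one-sided finite trees, so $Y$ is simply connected. If $Y$ were infinite, it would contain an infinite connected subgraph over flat vertices. This subgraph would lift to $Y'$, whose components are finite. So $Y$ is finite. Each component of $Y\times R$ is now a finite tree, because $R$ is $\pi_1$-injective. It therefore appears as an edge of $\cG$, and is one-sided.
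\end{proof}

\subsection{The inequality for presentation complexes}
A finite wall $Y$ defines a cochain
\[\omega_Y(a)=\tfrac12\sum_{(y,a)}s(y,a)-\tfrac12\sum_{(y,\bar a)}s(y,\bar a),\]
where the sums are over the exits above $a$ and $\bar a$. It is a cocycle on $X$, since the arcs of $Y\times C$ are one-sided.

\begin{theo}\label{thm:calibration}
Let $X$ be the presentation complex of Example~\ref{ex:initial} and let $\phi\in H^1(X;\ZZ)$. There are a decomposition of $\Pi_w$ along $\phi$ and an integral $1$-cycle $\lambda$ such that
\begin{enumerate}
\item the components of $V$ are finite, $\pi_1$-injective in $X$, and not trees;
\item $\phi(\lambda)=-\chi(V)$;
\item $\omega_Y(\lambda)\leq\max\{0,-\chi(Y)\}$ for every finite connected wall $Y$.
\end{enumerate}
\end{theo}

\begin{proof}
Take the decomposition from Proposition~\ref{prop:decompose}, a good Euler chain $\lambda'$ for $\Pi'$, and $\lambda$ as in Lemma~\ref{lem:step}. As $R=\emptyset$, the trees $T_c$ are finite and $\lambda$ is a $1$-cycle. Part (1) follows from Lemma~\ref{lem:step} and (P2).

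We have $J_\lambda(Y)=-\chi(Y)-\omega_Y(\lambda)$. This is at least $0$ unless $Y$ is simply connected, in which case it is at least $-1$ and $\chi(Y)\geq1$. This gives (3).

For (2), let $v$ be the vertex of $\Gamma$ and let $|T_c|$ be the number of edges of $T_c$. For any height function $h$ on $T_c$ we have $\sum_qd'(c,q)h(q)=-|T_c|$. Expand $d'(v,q)$ using $\lambda'$, and pair each $a$ with $\bar a$. With one orientation chosen for each edge, we get
\[-|T_v|=\sum_a\sum_{q\in T_a}\big(\lambda'(a,q)\phi(a)+d'(a,q)h_{o(\bar a)}(q)\big)=\phi(\lambda)-\sum_a|T_a| .\qedhere\]
\end{proof}

\section{Walls and HNN extensions}

In this section we produce walls from splittings. The definitions of a wall and of $\omega_Y$ make sense for the complex $X$ of any finite presentation with one cyclically reduced relator. Recall that the \emph{induced character} of an HNN extension kills the base group and sends the stable letter to $1$.

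\begin{prop}\label{prop:wall}
Suppose that $\pi_1X$ is an HNN extension over a finitely generated group $B$, with induced character $\phi$. Then there is a finite connected wall $Y$ with $\omega_Y=\phi$ and $\rk(\pi_1Y)\leq\rk(B)$. If $B$ is finitely presented, we can arrange that $\pi_1Y\cong B$.
\end{prop}

\begin{proof}
Map the vertices of the universal cover of $X$ equivariantly to the Bass--Serre tree. An edge with stabiliser $B$ divides them into two sides, and this defines a function $u$ with values $\pm\frac12$ on the vertices of the cover $X_B$ corresponding to $B$. The cochain $\delta u$ has finite support. For the appropriate choice of signs, summing it over the fibres of $X_B\to X$ gives $\phi$.

Consider diagrams $Z^-\leftarrow Y\to Z^+$ of connected complexes immersed in $X_B$, with $Y$ finite, which have the following property. For each cell $c$ of $X_B$, the graph $S_c$ with edge set $Y_c$ and vertex set $Z^-_c\sqcup Z_c^+$ is a tree. The double mapping cylinder is then homotopy equivalent to $X_B$, so $B$ is the pushout of the fundamental groups.

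For a first diagram, let $Y$ be a finite connected subcomplex which carries $B$ and contains every closed cell on whose vertices $u$ is not constant. Let $Z^\pm$ be the union of $Y$ and the closed cells on which $u=\pm\frac12$.

Suppose that an element of $\pi_1Y$ dies in $\pi_1Z^+$. By attaching a van Kampen diagram and folding, we factor $Y\to Z^+$ through an immersion $Y_1\to Z^+$ of a finite complex, such that $\pi_1Y\to\pi_1Y_1$ is onto and kills the element. Replace $Y$ by $Y_1$, and $Z^-$ by the pushout $Z^-\cup_YY_1$. This changes each $S_c$ by folding edges with a common end in $Z_c^+$ and by adding leaves, so $S_c$ remains a tree. The face maps between these trees are injective on edges, because $Y_1$ is immersed. They are therefore embeddings, and the new $Z^-$ is immersed. The same move is available with the signs exchanged.

Perform a sequence of moves in which every element that ever lies in one of the two kernels is eventually killed. In the direct limit both maps of fundamental groups are injective, so the pushout $B$ is an amalgam and $\varinjlim\pi_1Y\to B$ is an isomorphism. All groups $\pi_1Y$ are quotients of the first one, which is finitely generated. Hence at some finite stage $\pi_1Y$ is generated by $\rk(B)$ elements, and it is eventually $B$ if $B$ is finitely presented.

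At such a stage, let $(y,a)$ be an exit, with $y$ over $v\in X_B$ and $a$ lifted to $v$. The subtree $S_a\subseteq S_v$ does not contain the edge $y$. Put $s(y,a)=\pm1$ if $S_a$ lies on the side of the $Z^\pm$-end of $y$. Along an arc of $Y\times C$, the tree of the corresponding $2$-cell of $X_B$ stays on the same side, and it is contained in $S_a$ at both exits. So $Y$ is a wall.

Finally, let $u_1(c)=\frac12(|Z_c^+|-|Z_c^-|)$. Pairing each edge of $S_v\smallsetminus S_a$ with its end further from $S_a$ gives $u_1(a)-u_1(v)=\frac12\sum_ys(y,a)$, summed over the exits above $v$. Hence $\delta u_1$ sums over fibres to $\omega_Y$. Since $u_1$ and $u$ agree on all but finitely many vertices, $\omega_Y=\phi$.
\end{proof}

\section{Application to splittings of one-relator groups}

Let $G$ be the fundamental group of a finite graph of groups with finitely generated edge groups $G_e$, and orient the edges. Counting signed crossings of an edge $e$ defines a character $\phi_e\colon G\to\ZZ$. It is zero if $e$ separates. Otherwise, collapsing the other edges gives an HNN extension over $G_e$ with induced character $\phi_e$. The following is a variant of the complexity in \cite{Kud24}, with ranks in place of Euler characteristics.

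\begin{defi}\label{def:norm}
For $\phi\in H^1(G;\ZZ)$ we set
\[\|\phi\|_G=\min\sum_e|k_e|\,\rr(G_e),\]
where the minimum is over all such splittings of $G$ and all integers $k_e$ with $\phi=\sum k_e\phi_e$.
\end{defi}

\begin{theo}\label{thm:main}
Let $G=\langle x_1,\dots,x_n\mid w^m\rangle$, where $w\neq1$ is not a proper power and $m\geq1$. There is a unique polytope $P(G)=-P(G)$ in $H_1(G;\RR)$ such that
\[\|\phi\|_G=\thi_\phi(P(G))\]
for all $\phi\in H^1(G;\ZZ)$. The value $\|\phi\|_G$ is attained by a splitting with free edge groups. The polytope $2P(G)$ is integral, does not depend on $m$, and can be computed from $w$ by linear programming.
\end{theo}

\begin{proof}
Using Whitehead's algorithm, change the basis so that $w$ has minimal length. If $w$ involves only one generator, then $G$ is the free product of a finite cyclic group and a free group, and we take $P(G)=\{0\}$. Otherwise, let $\Pi_w$ be the pattern on the generators occurring in $w$. For each $\phi$, let $V$ and $\lambda_\phi$ be given by Theorem~\ref{thm:calibration} for the restriction of $\phi$.

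In the graph of spaces of the decomposition, attach the $2$-cell along $C^m$ instead of $C$. The edge maps remain $\pi_1$-injective, since they are so after killing $C$. Add a loop with trivial edge group for each unused generator. This is a splitting of $G$ with free edge groups. The height functions show that $\phi=\sum k_e\phi_e$, with $k_e=1$ for the components of $V$ and suitable weights on the added loops. Hence
\begin{equation}\label{eq:upper}
\|\phi\|_G\leq-\chi(V)=\phi(\lambda_\phi).
\end{equation}

Conversely, let $G$ be an HNN extension over a finitely generated group $B$, with induced character $\psi$. We claim that
\begin{equation}\label{eq:lower}
|\psi(\lambda_\phi)|\leq\rr(B).
\end{equation}
If $m\geq2$, then $w$ has finite order and so is conjugate into the base group. Therefore $\langle x_1,\dots,x_n\mid w\rangle$ is an HNN extension of the image of the base group over the image of $B$, and we may assume that $m=1$. Take $Y$ from Proposition~\ref{prop:wall} and delete the edges over unused generators. The components $Y_i$ of what remains are walls for $\Pi_w$, and $\sum b_1(Y_i)\leq\rk(B)$. So
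\[\psi(\lambda_\phi)=\sum_i\omega_{Y_i}(\lambda_\phi)\leq\sum_i\max\{0,b_1(Y_i)-1\}\leq\rr(B).\]
Reversing all signs gives the same bound for $-\psi$, and proves \eqref{eq:lower}.

Applying \eqref{eq:lower} to every edge of a splitting, we find that $|\psi(\lambda_\phi)|\leq\|\psi\|_G$ for all integral classes $\phi$ and $\psi$. Thus equality holds in \eqref{eq:upper}, and
\[\|\psi\|_G=\max_\phi|\psi(\lambda_\phi)|.\]
The images of the $\lambda_\phi$ in $H_1(G;\RR)$ form a bounded set of lattice points, so there are finitely many. We let $P(G)$ be the convex hull of the points $\pm\frac12\lambda_\phi$. It does not depend on $m$, and it is unique because a symmetric polytope is determined by its thicknesses.

For the last claim, let $h_\phi$ assign $-\phi(u)$ to the vertex of $C$ reached by a prefix $u$ of $w$. Then
\begin{equation}\label{eq:LP}
\|\phi\|_G=\min\{g(y): y\text{ a non-negative closed chain in }\Pi_w\text{ of height }h_\phi\}.
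\end{equation}
Indeed, the chain $\sum[U_\epsilon]$ of our decomposition has height $h_\phi$ and $g$-value $-\chi(V)$. Conversely, the minimum is attained at a rational chain $y$, and some multiple $ky$ is realised by a graph $Y$. At a vertex of type $U$, give an exit over $a$ the sign $+$ if $L_a\subseteq U$, and $-$ otherwise. This is a wall without tree components, and $\omega_Y=k\phi$. So $g(y)\geq\phi(\lambda_\phi)$ by Theorem~\ref{thm:calibration}(3).

The constraints in \eqref{eq:LP} are linear in $(y,\phi)$. Hence the set $\{\phi:\thi_\phi(P(G))\leq1\}$ is a projection of an explicit rational polyhedron, and $2P(G)$ is its polar.
\end{proof}

\begin{rema}
If $G$ is torsion-free, then $\rr$ may be replaced in Definition~\ref{def:norm} by $b_1^{(2)}$, the edge complexity used in \cite{JKS26}. The two agree on free groups. For \eqref{eq:lower}, note that $B$ is finitely presented, since one-relator groups are coherent~\cite{JL25}. We may thus assume that $\pi_1Y\cong B$. Then $B$ is the free product of the groups $\pi_1Y_i$ and a free group, so $\sum\max\{0,-\chi(Y_i)\}\leq\sum b_1^{(2)}(\pi_1Y_i)\leq b_1^{(2)}(B)$.
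\end{rema}

We now return to splittings with a single edge.

\begin{theo}\label{thm:hnn}
Let $G$ be a finitely generated one-relator group which does not have $\ZZ$ as a free factor, and let $\phi\colon G\to\ZZ$ be an epimorphism. Then
\[c_f(G,\phi)\geq c(G,\phi)\geq\thi_\phi(P(G))+1 .\]
Both inequalities are equalities if $\phi$ does not factor through an epimorphism onto a non-abelian free group.
\end{theo}

\begin{proof}
The group $G$ is not an HNN extension over the trivial group, so $c(G,\phi)\geq1$ and $\|\phi\|_G\leq c(G,\phi)-1$. Now take a splitting with free edge groups which attains $\|\phi\|_G$. The character $\phi$ factors through the fundamental group of the underlying graph, so under the extra hypothesis this graph has exactly one cycle. We have $\phi_e=\pm\phi$ for the edges of the cycle and $\phi_e=0$ for the others. Hence some edge $e$ of the cycle has $k_e\neq0$, and $c_f(G,\phi)\leq\rk(G_e)\leq\|\phi\|_G+1$.
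\end{proof}

A presentation $\pi=\langle x,y\mid r\rangle$ is \emph{nice} if $r$ is non-empty and cyclically reduced and the group has first Betti number $2$. The polytope $\mathcal P_\pi$ of \cite{FT20} is constructed from the convex hull of the closed path which $r$ traces in $\ZZ^2$. The known case of \eqref{eq:FT} is the following.

\begin{theo}[{\cite[Theorem~6.4]{HK20}}]\label{thm:HK}
If a nice presentation $\pi$ defines a torsion-free group $G$, then \eqref{eq:FT} holds for every epimorphism $\phi\colon G\to\ZZ$.
\end{theo}

\begin{coro}\label{cor:FT}
For every nice presentation $\pi$ of a group $G$, with or without torsion, \eqref{eq:FT} holds for every epimorphism $\phi\colon G\to\ZZ$. Moreover, $2P(G)=\{p-q: p,q\in\mathcal P_\pi\}$.
\end{coro}

\begin{proof}
Since $F_2$ is Hopfian, $G$ does not map onto it. By Grushko's theorem and $b_1(G)=2$, the group $G$ then has no free factor $\ZZ$. So Theorem~\ref{thm:hnn} gives $c=c_f=\thi_\phi(P(G))+1$. Write $r=w^m$ with $w$ not a proper power. Neither $P(G)$ nor $\mathcal P_\pi$ depends on $m$, and for $m=1$ they have the same thicknesses by Theorem~\ref{thm:HK}.
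\end{proof}

\begin{exam}\label{ex:sharp}
With $[x,y]=xyx^{-1}y^{-1}$, consider
\[G=\big\langle a,s,t\;\big|\;[[a,s],t]\big\rangle=F(a,s)*_{\langle[a,s]\rangle}\ZZ^2 .\]
This group is one-ended, since $\ZZ^2$ is and $[a,s]$ lies in no proper free factor of $F(a,s)$. It is an HNN extension of $F(a,s)$ over $\ZZ$ with stable letter $t$. Putting $b=sas^{-1}$, it is also an HNN extension of $\langle a,b,t\mid[ab^{-1},t]\rangle$ over $\ZZ$ with stable letter $s$. The induced characters therefore satisfy $c(G,\phi_s)=c(G,\phi_t)=1$.

Let $\phi=p\phi_s+q\phi_t$ with $p,q\geq1$ coprime. Under $\phi$, the Fox derivatives of the relator become $(1-\tau^p)(1-\tau^q)$, $0$ and $0$ in $\QQ[\tau^{\pm1}]$. So the torsion submodule of $H_1(\ker\phi;\QQ)$ has dimension $p+q$.

Suppose that $G$ is an HNN extension over $B$ with induced character $\phi$. The Mayer--Vietoris sequence presents $H_1(\ker\phi;\QQ)$ by $b_1(B)$ relations which are linear in $\tau$, so its torsion has dimension at most $\rk(B)$. Hence
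\[c(G,p\phi_s+q\phi_t)\geq p+q .\]
Thickness is subadditive, so $c(G,\cdot)-1$ is not the thickness function of any polytope. By contrast, Theorem~\ref{thm:main} gives $\|p\phi_s+q\phi_t\|_G=0$.
\end{exam}

\end{document}
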